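\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\title{Strong comparison at critical points for singular or degenerate fully nonlinear operators, and uniqueness of the ergodic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def\R{\mathbb R}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\eps{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We prove the strong comparison principle for $-|\nabla u|^\alpha F(D^2u)+b(x)|\nabla u|^\beta=f$, and for equations driven by the normalized $p$-Laplacian, with no assumption on the critical points of the solutions. All $\alpha>-1$ are allowed, $F$ need not be convex, and $f$ may change sign, provided that $f$ and $\nabla f$ do not vanish together. As an application, in any bounded Lipschitz domain the ergodic function is unique up to constants if the level set $\{f=-c_\Omega\}$ contains at most one critical point of $f$. For every $\alpha\ne0$, uniqueness can fail if it contains two.
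\end{abstract}

\section{Introduction}

This paper is concerned with the strong comparison principle for elliptic equations in nondivergence form which are singular or degenerate where the gradient vanishes. The question is whether two ordered solutions can touch at a critical point without coinciding near it.
\medskip

The viscosity theory of the operators $|\nabla u|^\alpha F(D^2u)$ was initiated by Birindelli and Demengel \cite{BD1}. Solutions are of class $\C^{1,\gamma}$: see \cite{BD2} for $\alpha\le0$, Imbert and Silvestre \cite{IS} for $\alpha>0$, and Birindelli, Demengel and Leoni \cite{BDL} for equations with a superlinear Hamiltonian. Comparison is less well understood. The strong comparison principle of \cite{BD2} applies where the gradient does not vanish. Without zero order terms, even the general weak comparison results ask for a source which has a strict sign or is identically zero, see e.g. \cite{BDLe,KMP}.

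For the $p$-Laplacian, the divergence structure gives more. Damascelli and Sciunzi \cite{DS} proved strong comparison across the critical set for positive sources and $p>\frac{2N+2}{N+2}$. Sciunzi \cite{Sc} allowed certain vanishing sources in the same range, and Le \cite{Le} recently reached $p>\frac32$ for positive sources. These proofs use weighted integral estimates, which are not available for fully nonlinear operators. Some condition on the source is necessary, by an example of Cuesta and Tak\'a\v{c} \cite{CT}.
\medskip

In an open set $\Omega\subset\R^N$, $N\ge2$, we study the equation
\begin{equation}\label{eq}
\G[u]:=-|\nabla u|^\alpha F(\nabla u,D^2u)+b(x)|\nabla u|^\beta=f(x,u),
\end{equation}
with $\alpha>-1$, $\alpha+1<\beta\le\alpha+2$, and $b$, $f$ locally Lipschitz continuous. Let $\mathcal S_N$ be the space of symmetric matrices and $\hat\xi=\xi/|\xi|$. We assume one of the following:
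\begin{itemize}
\item[(F1)] $F=F(M)$ is positively homogeneous of degree one and, for some $0<a\le A$ and all $M,P\in\mathcal S_N$ with $P\ge0$,
\begin{equation}\label{ell}
a\,{\rm tr}P\le F(M+P)-F(M)\le A\,{\rm tr}P;
\end{equation}
\item[(F2)] $F(\xi,M)={\rm tr}M+(p-2)M\hat\xi\cdot\hat\xi$ with $1<p<\infty$, and $b\equiv0$.
\end{itemize}
Case (F1) is the setting of \cite{BDL}. Case (F2), in which \eqref{ell} also holds, contains the normalized $p$-Laplacian ($\alpha=0$) and the $p$-Laplacian ($\alpha=p-2$). Sub- and supersolutions are continuous and are meant in the viscosity sense recalled in Section 2.

We call $(x,s)$ a \emph{regular point} of $f$ if either $f(x,s)\neq0$, or $f$ is $\C^1$ near $(x,s)$ and $\nabla_xf(x,s)\neq0$. The main result is the following.

\begin{theo}\label{SCP}
Assume {\rm(F1)} or {\rm(F2)}. Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq}, with $u\le v$ in $\Omega$. If $u(x_0)=v(x_0)$ and $(x_0,u(x_0))$ is a regular point of $f$, then $u\equiv v$ in a neighborhood of $x_0$.

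In particular, if $\Omega$ is connected and $(x,u(x))$ is regular for all $x\in\Omega$, then either $u<v$ in $\Omega$ or $u\equiv v$.
\end{theo}

Applying the theorem to $u$ and $v+\max(u-v)$ gives the weak comparison principle for sources that change sign.

\begin{coro}\label{WCP}
Assume {\rm(F1)} or {\rm(F2)}. Let $\Omega$ be bounded, and let $f=f(x)\in\C^1(\Omega)$ satisfy $\nabla f\ne0$ on $\{f=0\}$. If $u,v\in\C(\overline\Omega)$ are a subsolution and a supersolution of \eqref{eq} and $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$. Hence the Dirichlet problem has at most one solution.
\end{coro}

To our knowledge this is new already for $-|\nabla u|^\alpha\Delta u=f$ and for the normalized $p$-Poisson equation. Note that Theorem \ref{SCP} says nothing about $f\equiv0$, hence nothing about $p$-harmonic functions.

In the proof we join $u$ to $v$ by a monotone family of solutions $u_t$ of nearby equations. When $f\neq0$ we show that $\partial_tu_t\ge c|\nabla u_t|$ on $\{u<v\}$; near a zero of $f$ we prove a directional version of this inequality. Integration in $t$ shows that $u$ can be displaced by a fixed amount inside $\{u<v\}$ and still lie below $v$, and this is incompatible with Hopf's lemma. The differential inequality comes from a Bernstein computation, carried out by doubling the variables as in the weak Bernstein method of Barles \cite{Ba}. Displacements of variable length go back to Caffarelli's work on free boundaries \cite{Caf}.
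\medskip

Our application concerns the ergodic problem
\begin{equation}\label{erg}
\left\{\begin{array}{ll}
-|\nabla u|^\alpha F(D^2u)+|\nabla u|^\beta=f(x)+c&\hbox{in }\Omega,\\
u=+\infty&\hbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
whose unknown is the pair $(c,u)$. It was introduced by Lasry and Lions \cite{LL} for the Laplacian, and studied in \cite{LP} for the $p$-Laplacian and in \cite{BDLe} under (F1). Let $d$ be the distance from $\partial\Omega$. For $\alpha\neq0$, uniqueness of $u$ up to constants is proved in \cite{BDL} ($\beta<\alpha+2$) and \cite{BDLl} ($\beta=\alpha+2$) when $\partial\Omega$ is connected and $\C^2$, $F(\nabla d\otimes\nabla d)$ is $\C^2$ near $\partial\Omega$, and $\sup f+c<0$. We obtain the following.

\begin{theo}\label{unique}
Assume {\rm(F1)}. Let $\Omega$ be a bounded Lipschitz domain and let $f$ be bounded and locally Lipschitz in $\Omega$. There is exactly one constant $c=c_\Omega$ for which \eqref{erg} has a solution. Let $Z$ be the set of points of $\Omega$ which are not regular for $f+c_\Omega$. The difference of two solutions is either constant, or attains both its maximum and its minimum on $Z$. In particular, the solution is unique up to additive constants if $Z$ has at most one point.
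\end{theo}

For $f\in\C^1(\Omega)$, $Z$ is the set of critical points of $f$ at the level $-c_\Omega$. So uniqueness holds, without any knowledge of $c_\Omega$, whenever $f$ takes different values at different critical points, as a generic smooth function does. The condition on $Z$ is sharp.

\begin{theo}\label{counter}
Let $N=2$, $F(M)={\rm tr}M$, $\alpha>-1$, $\alpha\ne0$, $\alpha+1<\beta\le\alpha+2$ and $k\ge1$. There are a disc $\Omega$ and $f\in\C^k(\overline\Omega)$ such that $Z$ has exactly two points and \eqref{erg} has two solutions whose difference is not constant.
\end{theo}

The three theorems are proved in Sections 2, 3 and 4.

\section{Proof of Theorem \ref{SCP}.}

We set $q=\beta-\alpha\in(1,2]$. The Pucci operators with constants $a,A$ are denoted by $\M^\pm$, and $|M|$ is the Frobenius norm. Under both (F1) and (F2), $F(\xi,0)=0$ and
\begin{equation}\label{Flip}
|F(\xi',M)-F(\xi,M)|\le C|M|\,|\xi'-\xi|/|\xi| .
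\end{equation}

Following \cite{BD1,BDLd}, $u$ is a subsolution of \eqref{eq} if the viscosity inequality holds for all test functions with nonzero gradient at the contact point, and $f(x,u(x))\ge0$ wherever $u$ is locally constant. Supersolutions are defined symmetrically. For $\alpha\ge0$ this is equivalent to the usual definition, as one sees by translating a quadratic test function with invertible Hessian. We use the following known facts, where $O\Subset\Omega$ is open and $m>\max\{2,\frac{\alpha+2}{\alpha+1}\}$ is fixed.

\begin{itemize}
\item[(P1)] If $u$ is a subsolution and $u-C|x-x_0|^m$ has a local maximum at $x_0$, then $f(x_0,u(x_0))\ge0$ \cite[Lemma 3.2]{BDLd}. Consequently, subsolutions are stable under locally uniform limits and finite maxima. Symmetric statements hold for supersolutions.

\item[(P2)] Let $\G[u]+\Lambda u\le g_1$ and $\G[v]+\Lambda v\ge g_2$ in $O$, with $g_1,g_2\in\C(\overline O)$ and $u\le v$ on $\partial O$. If $\Lambda>0$ and $g_1\le g_2$, or if $\Lambda=0$ and $g_1<g_2$, then $u\le v$ in $O$ \cite[Theorem 3.3]{BDLd}.

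\item[(P3)] If $O$ is smooth, $\Lambda>0$, $g\in\C(\overline O)$ and $\varphi\in\C(\partial O)$, there is $u\in\C(\overline O)$ with $\G[u]+\Lambda u=g$ in $O$ and $u=\varphi$ on $\partial O$.

\item[(P4)] Bounded solutions of $\G[u]=g\in\C(\overline O)$ belong to $\C^{1,\gamma}_{loc}(O)$ for some $\gamma\in(0,1)$, with local estimates depending on $u,g,b$ only through bounds for $\|u\|_\infty$, $\|g\|_\infty$, $\|b\|_{W^{1,\infty}}$. See \cite[Theorem 1.1]{BDL} for (F1) and \cite{APR,AR} for (F2).

\item[(P5)] A nonnegative solution of $\M^-(D^2w)\le C(|\nabla w|+w)$ in a domain is positive or identically zero \cite{BDa}. Under (F1), if $F(D^2u_i)=g_i$ with $g_i$ continuous, then $\M^-(D^2(u_2-u_1))\le g_2-g_1$, see \cite{CC,CIL}.
\end{itemize}

In \cite{BDLd}, (P2) is stated under (F1). Its proof applies to (F2), because $b=0$ and the penalization $|x-y|^m$ produces two equal gradients. Property (P3) follows from (P2) by Perron's method, as in \cite{BDLd}. If $\overline{B_\rho(z)}\cap\overline O=\{x^*\}$, barriers at $x^*$ are given by
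$$\varphi(x^*)\pm\big[\delta+\kappa\log\big(1+L(\rho^{-\sigma}-|x-z|^{-\sigma})\big)\big],$$
with $\kappa$ small, $\sigma$ large, and then $L$ large.

We begin with two lemmas.

\begin{lemm}\label{between}
Let $B\Subset\Omega$ be a ball, and let $\underline u\le\overline u$ in $\C(\overline B)$ be a subsolution and a supersolution of \eqref{eq} in $B$. For every $\varphi\in\C(\partial B)$ lying between them, there is a solution $z\in\C(\overline B)$ with $\underline u\le z\le\overline u$ and $z=\varphi$ on $\partial B$.
\end{lemm}

\begin{proof}
Take $\Lambda>0$ such that $f(x,s)+\Lambda s$ increases in $s$ on $\overline B\times[\min\underline u,\max\overline u]$. Let $Tz$ solve $\G[Tz]+\Lambda Tz=f(x,z)+\Lambda z$, with $Tz=\varphi$ on $\partial B$. By (P2), the sequence $T^n\underline u$, $n\geq1$, increases and lies between $T\underline u\ge\underline u$ and $T\overline u\le\overline u$. By (P4) and (P1), its limit is the required solution.
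\end{proof}

For $|e|>1$ let $\Sigma_e=\bigcup_{s>0}B_s(se)$. This open cone approaches a half-space as $|e|\downarrow1$. The next lemma is a Hopf lemma in wide cones, in the spirit of Miller \cite{Mi}.

\begin{lemm}\label{hopf}
For $\gamma\in(0,1)$ there is $e_\gamma\in(1,2]$ with the following property. Let $u$ be a $\C^{1,\gamma}$ solution of \eqref{eq} near $x_0$, and let $|e|=e_\gamma$. Suppose that $u\le u(x_0)$ and $f(x,u)<0$ in $(x_0+\Sigma_e)\cap B_\rho(x_0)$ for some $\rho>0$, or that both inequalities are reversed there. Then $\nabla u(x_0)\ne0$.
\end{lemm}

\begin{proof}
We treat the first case, with $x_0=0$ and $e=|e|e_N$. In the truncated cone $u$ is not constant and satisfies $\M^+(D^2u)+C|\nabla u|\ge0$, so $u<u(0)$ there by (P5). Put $\sigma=\gamma/2$ and
$$\psi=x_N^{1+\sigma}-\theta|x|^{1+\sigma},\qquad E=\{x_N>0,\ \psi>0\}.$$
For small $\theta=\theta(\gamma,a,A,N)\in(0,1)$ we have $\M^-(D^2\psi)\ge\frac{a\sigma}2|x|^{\sigma-1}$ in $E$. Choose $e_\gamma$ so that $\overline E\setminus\{0\}\subset\Sigma_e$. If $\rho'<\rho$ is small, $\M^-(D^2\psi)>C|\nabla\psi|$ in $E\cap B_{\rho'}$, so $u+\delta\psi$ has no maximum in this open set. For small $\delta>0$ it is at most $u(0)$ on the boundary. Hence $u(se_N)\le u(0)-\delta(1-\theta)s^{1+\sigma}$ for small $s$. Since $\sigma<\gamma$, this excludes $\nabla u(0)=0$.
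\end{proof}

The main step is the following displacement property.

\begin{prop}\label{displ}
Let $u\le v$ in $\C(\overline B)$ be solutions of \eqref{eq} in a ball $B\Subset\Omega$. Set $D=\{x\in B:u<v\}$ and $\Gamma=\partial D\cap B$, and suppose that $\nabla u=0$ on $\Gamma$. Let $x_0\in\Gamma$ and $e\in\R^N$ satisfy one of the conditions
\begin{itemize}
\item[\rm(I)] $f(x_0,u(x_0))\ne0$ and $e=0$;
\item[\rm(II)] $f$ is $\C^1$ near $(x_0,u(x_0))$, $e$ is a negative multiple of $\nabla_xf(x_0,u(x_0))$, and $1<|e|\le2$.
\end{itemize}
Then there is $\rho>0$ such that
\begin{equation}\label{shift}
u(y+sz)\le v(y)
\end{equation}
whenever $0\le s\le\rho$, $|z-e|\le1$ and the segment $[y,y+sz]$ lies in $\overline D\cap B_\rho(x_0)$.
\end{prop}

\begin{proof}
We take $x_0=0$.
\medskip

\noindent\emph{Step 1. A monotone family.} Fix $\Lambda>0$ so large that
$$k:=f(x,v)-f(x,u)+\Lambda(v-u)\ge v-u\quad\hbox{in }B.$$
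For $t\in[0,1]$, (P3) gives a solution $u_t$ of
$$\G[u_t]=f_t:=f(x,u)+\Lambda(u-u_t)+tk\ \hbox{ in }B,\qquad u_t=(1-t)u+tv\ \hbox{ on }\partial B.$$
By (P2), $u_t$ is nondecreasing in $t$, $u_0=u$ and $u_1=v$. By (P4), the family is bounded in $\C^{1,\gamma}_{loc}(B)$. Since $u_t-u\ge0$ vanishes on $\Gamma$,
\begin{equation}\label{crit}
\nabla u_t=0\quad\hbox{on }\Gamma,\quad\hbox{for all }t.
\end{equation}
We regard the $f_t$ as functions of $x$. They are locally Lipschitz, uniformly in $t$, and $f_t(0)=f(0,u(0))$. In case (II) their gradients are equicontinuous near $0$, and $\nabla f_t(0)=\nabla_xf(0,u(0))$. So we can fix $r,c>0$ such that $B_{2r}\Subset B$ and, in $B_{2r}$ and for all $t$, $|\nabla u_t|\le\frac13$ and
\begin{equation}\label{nondeg}
\begin{array}{ll}
\big|f_t-b|\nabla u_t|^\beta\big|\ge c&\hbox{in case (I)},\\[1ex]
\nabla f_t\cdot z\le-c\ \hbox{ whenever }|z-e|\le1\quad&\hbox{in case (II)}.
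\end{array}
\end{equation}

\noindent\emph{Step 2. The differential inequality.} Let $\eps=\frac15\min\{1,1+\alpha\}$, $K=\overline D\cap\overline{B_r}$, and
$$\eta(y)=1-\frac{2|y|^2}{r^2},\qquad g(\xi)=(|\xi|+e\cdot\xi)^+,\qquad H(y,\xi)=\big(\eta(y)g(\xi)+g(\xi)^{1+\eps}\big)^+ .$$
We claim that, for some $\mu>0$,
\begin{equation}\label{claim}
u_{t+h}(y)-u_t(y)\ge\mu h\,H(y,\nabla u_t(y))-o(h)\qquad\hbox{as }h\downarrow0,
\end{equation}
uniformly for $y\in K$ and $t\in[0,1-h]$.

We first list the properties of $H$. It is convex in $\xi$, being a convex nondecreasing function of $g\geq0$. Where $H>0$ it is smooth. With $\lambda=\eta+(1+\eps)g^\eps$ and $\Pi=I-\hat\xi\otimes\hat\xi$, we have there
\begin{equation}\label{Hder}
g_\xi=\hat\xi+e=\frac g{|\xi|}\hat\xi+\Pi e,\qquad H_\xi=\lambda g_\xi,\qquad
H_{\xi\xi}=\frac\lambda{|\xi|}\Pi+\eps(1+\eps)g^{\eps-1}g_\xi\otimes g_\xi>0 .
\end{equation}
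If $H(y,\xi)>0$ and $|\xi|\le\frac13$, then
\begin{equation}\label{Hsize}
|y|<r,\quad 0<g\le3|\xi|\le1,\quad\eps g^\eps\le\lambda\le3,\quad H\le\lambda g,\quad|H_y|\le Cg,\quad|H_\xi|\le3\lambda.
\end{equation}
Let $L(y,z)=\sup_\xi\{\xi\cdot z-H(y,\xi)\}\in[0,\infty]$, a lower semicontinuous function. Then $H(y,\xi)=\max_z\{\xi\cdot z-L(y,z)\}$. The maximum is attained at $z=0$ if $H(y,\xi)=0$, and only at $z=H_\xi(y,\xi)$ if $H(y,\xi)>0$. In the latter case, by the inverse function theorem, $L$ is smooth near $(y,H_\xi)$ and
\begin{equation}\label{leg}
L_z(y,H_\xi)=\xi,\qquad L_y(y,H_\xi)=-H_y .
\end{equation}

\noindent\emph{Step 3. Doubling the variables.} Suppose that \eqref{claim} fails for a given $\mu>0$. In this step and the next we bound $\mu$ from below. The constants $c,C>0$ will depend only on the objects fixed in Step 1, while $C_*$ may depend on everything except the index $j$.

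There are $\sigma>0$, $h_j\to0$ and $t_j$ such that, with $\delta_j=\mu h_j$ and $W_j=(u_{t_j+h_j}-u_{t_j})/\delta_j\ge0$,
$$\max_{y\in K}\big\{H(y,\nabla u_{t_j}(y))-W_j(y)\big\}\ge\sigma .$$
Let $(y_j,z_j)$ maximize over $K\times\overline{B_{10}}$ the upper semicontinuous function
$$\frac{u_{t_j}(y+\delta_jz)-u_{t_j+h_j}(y)}{\delta_j}-L(y,z)=\nabla u_{t_j}(y)\cdot z-L(y,z)-W_j(y)+o(1),$$
where $o(1)$ is uniform. The maximum is at least $\sigma-o(1)$. Along a subsequence, $y_j\to\bar y$, $z_j\to\bar z$ and $\nabla u_{t_j}(y_j)\to\xi$. Maximality in $z$ and the semicontinuity of $L$ give
\begin{equation}\label{Wbound}
\xi\cdot\bar z-L(\bar y,\bar z)\ge H(\bar y,\xi)\ge\sigma+\limsup W_j(y_j).
\end{equation}
Thus $H(\bar y,\xi)>0$, $\bar z=H_\xi(\bar y,\xi)$, $|\bar z|\le9$, $|\bar y|<r$ and $\xi\ne0$. By \eqref{crit}, $\bar y\notin\Gamma$, so $\bar y\in D$. For large $j$ the maximum is therefore interior, and $L$ is smooth near it. From now on $H$, $g$, $\lambda$, $\Pi$ and their derivatives are evaluated at $(\bar y,\xi)$.

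Put $x_j=y_j+\delta_jz_j$, $\xi_j=L_z(y_j,z_j)$ and $\xi_j'=\xi_j-\delta_jL_y(y_j,z_j)$. By \eqref{leg}, $\xi_j\to\xi$ and $(\xi_j'-\xi_j)/\delta_j\to H_y$. Let $Q_j$ be the Hessian quadratic form of $L$ at $(y_j,z_j)$, and let $Q$ be its limit. We apply the theorem on sums \cite[Theorem 3.2]{CIL}, with a sufficiently small parameter, to
$$u_{t_j}(x)-u_{t_j+h_j}(y)-\delta_jL\Big(y,\frac{x-y}{\delta_j}\Big).$$
It gives $X_j$ and $Y_j=X_j+\delta_jP_j$ in $\mathcal S_N$ such that
\begin{equation}\label{visc}
\begin{aligned}
F(\xi_j,X_j)&\ge b(x_j)|\xi_j|^q-f_{t_j}(x_j)|\xi_j|^{-\alpha},\\
F(\xi_j',Y_j)&\le b(y_j)|\xi_j'|^q-f_{t_j+h_j}(y_j)|\xi_j'|^{-\alpha}.
\end{aligned}
\end{equation}
The matrix inequality, tested on the vector $(\zeta+\delta_j\omega,\zeta)$ and divided by $\delta_j$, reads
\begin{equation}\label{matrix}
P_j\zeta\cdot\zeta\ge2X_j\zeta\cdot\omega+\delta_jX_j\omega\cdot\omega-Q_j(\zeta,\omega)-\delta_j(|\zeta|^2+|\omega|^2)
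\end{equation}
for all $\zeta,\omega\in\R^N$. Moreover,
\begin{equation}\label{fdiff}
\frac{f_{t_j+h_j}(y_j)-f_{t_j}(x_j)}{\delta_j}=\frac{k(y_j)}\mu-\Lambda W_j(y_j)-\ell_j,\qquad\ell_j:=\frac{f_{t_j}(x_j)-f_{t_j}(y_j)}{\delta_j},
\end{equation}
and these quantities are bounded in $j$.

We show that $X_j$ and $P_j$ are bounded. Taking $\zeta=0$ in \eqref{matrix} gives $\delta_jX_j\le C_*I$. Since $F(\xi_j,X_j)\ge-C_*$, ellipticity yields $\delta_j|X_j|\le C_*$. Taking for $\omega$ a small fixed multiple of $X_j\zeta$, we then get
$$P_j\ge C_*^{-1}X_j^2-C_*I .$$
On the other hand, subtracting the inequalities \eqref{visc} and using \eqref{Flip} and \eqref{fdiff}, we find $\M^-(P_j)\le C_*(1+|X_j|)$. Hence $X_j$ is bounded, and then so is $P_j$.

Along a subsequence, $X_j,Y_j\to X$, $P_j\to P$, $f_{t_j}(y_j)\to\bar f$ and $\ell_j\to\ell$. By \eqref{visc},
\begin{equation}\label{limeq}
F(\xi,X)=b(\bar y)|\xi|^q-\bar f|\xi|^{-\alpha}.
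\end{equation}
In particular $|\bar f||\xi|^{-\alpha}\le C(|X|+|\xi|)$. We subtract the inequalities \eqref{visc} again, divide by $\delta_j$ and pass to the limit. By \eqref{Flip}, \eqref{Wbound}, \eqref{fdiff} and then \eqref{Hsize},
\begin{equation}\label{limineq}
\begin{aligned}
\M^-(P)+|\xi|^{-\alpha}\Big(\frac{k(\bar y)}\mu-\ell\Big)
&\le C\Big(\frac{|X|+|\bar f||\xi|^{-\alpha}}{|\xi|}+1\Big)|H_y|+C|\bar z||\xi|+\Lambda H|\xi|^{-\alpha}\\
&\le C\Big(\frac{g|X|}{|\xi|}+g+\lambda|\xi|+\lambda g|\xi|^{-\alpha}\Big).
\end{aligned}
\end{equation}

To bound $P$ from below, let $j\to\infty$ in \eqref{matrix} with $\omega=H_{\xi y}\zeta+H_{\xi\xi}X\zeta$. Differentiating \eqref{leg} in the direction $(\zeta,X\zeta)$ shows that $Q(\zeta,\omega)=X\zeta\cdot\omega-\zeta\cdot(H_{yy}\zeta+H_{y\xi}X\zeta)$. Therefore
$$P\zeta\cdot\zeta\ge g\,D^2\eta\,\zeta\cdot\zeta+2(\nabla\eta\cdot\zeta)(Xg_\xi\cdot\zeta)+H_{\xi\xi}X\zeta\cdot X\zeta .$$
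By \eqref{Hder} and the superadditivity of $\M^-$,
\begin{equation}\label{good}
\M^-(P)\ge a\eps S-C(|Xg_\xi|+g),\qquad S:=\frac\lambda{|\xi|}|\Pi X|^2+g^{\eps-1}|Xg_\xi|^2 .
\end{equation}

\noindent\emph{Step 4. Absorbing the errors.} Let $E=\lambda|\xi|^{\eps-\alpha}$. We show that all the error terms in \eqref{limineq} and \eqref{good} are at most $C(\sqrt{SE}+E)$. By \eqref{Hsize} and the choice of $\eps$,
$$g\le g^{1-\eps}\le C\lambda|\xi|^{1-2\eps}\le CE,\qquad\lambda|\xi|+\lambda g|\xi|^{-\alpha}\le CE,$$
and so $|Xg_\xi|\le\sqrt{Sg^{1-\eps}}\le C\sqrt{SE}$. For the remaining term $g|X|/|\xi|$ we distinguish two cases.

Suppose that $g\ge|\xi|^2$. Then $\lambda\ge\eps|\xi|^{2\eps}$, so $|\xi|/\lambda\le C\lambda|\xi|^{1-4\eps}\le CE$, since $5\eps\le1+\alpha$. We use $|X|\le|X\hat\xi|+|\Pi X|$ and the formula for $g_\xi$ in \eqref{Hder} to get
$$\frac{g|X|}{|\xi|}\le|Xg_\xi|+C|\Pi X|\le|Xg_\xi|+C\sqrt{S|\xi|/\lambda}\le C\sqrt{SE}.$$

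Suppose that $g<|\xi|^2$. The matrix $X$ differs from a multiple of $\hat\xi\otimes\hat\xi$ by at most $2|\Pi X|$. By ellipticity and \eqref{limeq},
$$|X|\le C(|\Pi X|+|F(\xi,X)|)\le C(|\Pi X|+|\xi|^{-\alpha}).$$
Now $g^2/(\lambda|\xi|)\le Cg^{1-\eps}\le CE$ and $g|\xi|^{-1-\alpha}\le C\lambda|\xi|^{1-2\eps-\alpha}\le CE$. Hence
$$\frac{g|X|}{|\xi|}\le C\sqrt{\frac{Sg^2}{\lambda|\xi|}}+Cg|\xi|^{-1-\alpha}\le C(\sqrt{SE}+E).$$

Combining \eqref{limineq}, \eqref{good} and Young's inequality, we arrive at
\begin{equation}\label{final}
c\,|\xi|^\alpha S+\frac{k(\bar y)}\mu-\ell\le C\lambda|\xi|^\eps .
\end{equation}
Recall that $k\ge0$ and $|\ell|\le C|\bar z|\le C\lambda$. In case (I) we have $g=|\xi|$ and $g_\xi=\hat\xi$, so $S\ge\eps|\xi|^{\eps-1}|X|^2$. Also $|X|\ge c|\xi|^{-\alpha}$, by \eqref{nondeg} and \eqref{limeq}. Thus \eqref{final} gives $|\xi|^{\eps-1-\alpha}\le C$. In case (II) we have $\bar z=\lambda(\hat\xi+e)$, so $\ell\le-c\lambda$ by \eqref{nondeg}, and \eqref{final} gives $|\xi|^\eps\ge c$.

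In both cases $|\xi|\ge\tau$, with $\tau>0$ independent of $\mu$. So $\bar y$ belongs to $\{y\in K:\sup_t|\nabla u_t(y)|\ge\tau\}$. By equicontinuity and \eqref{crit}, this is a compact subset of $D$, and on it $k\ge v-u\ge c$. But \eqref{final} also gives $k(\bar y)\le C\mu$. Hence $\mu\ge c/C$, and \eqref{claim} holds for every smaller $\mu$.
\medskip

\noindent\emph{Step 5. Integration.} Let $\rho=\frac12\min\{r,\mu\}$, and let $y,s,z$ be as in the statement. In $B_{r/2}$ we have $\eta\ge\frac12$, so $\mu H(\cdot,\xi)\ge s\,g(\xi)\ge s\,\xi\cdot z$ for all $\xi$. By \eqref{claim},
$$u_{t+h}(y')\ge u_t(y'+hsz)-o(h)$$
uniformly in $t$ and $y'\in\overline D\cap B_\rho$. We use this with $h=1/n$, $t=i/n$ and $y'=y+(1-\frac{i+1}n)sz$, for $i=0,\dots,n-1$. Adding the $n$ inequalities gives $u_1(y)\ge u_0(y+sz)-n\,o(1/n)$, and \eqref{shift} follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{SCP}.} Regular points form an open set. Let $B$ be a ball centered at $x_0$, so small that all points of $\overline B\times[\min_{\overline B}u,\max_{\overline B}v]$ are regular. Two applications of Lemma \ref{between} give solutions $u\le z_1\le z_2\le v$ in $B$, with $z_1=u$ and $z_2=v$ on $\partial B$. They touch at $x_0$. If $z_1\equiv z_2$, then $u=v$ on $\partial B$, and the theorem follows because the radius is any small number.

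We may thus assume that $u,v$ are solutions in $B$. Suppose by contradiction that $D=\{x\in B:u<v\}$ is not empty. Then $\Gamma=\partial D\cap B$ is not empty either.

We first note that $\nabla u=0$ on $\Gamma$. Indeed, near a contact point where $\nabla u=\nabla v\ne0$, the function $w=v-u$ satisfies $\M^-(D^2w)\le C(|\nabla w|+w)$. Under (F1) this follows from (P4) and (P5), after dividing the equations by $|\nabla u|^\alpha$ and $|\nabla v|^\alpha$. Under (F2) it follows by subtraction, since $u,v$ are $\C^2$ there by Schauder theory. So $w$ vanishes near the point, which therefore is not in $\Gamma$.

Suppose now that $f(x_1,u(x_1))\ne0$ for some $x_1\in\Gamma$. Take $y\in D$ very close to $x_1$ and the largest ball $B'\subset D$ centered at $y$. Its boundary contains a point $x_2\in\Gamma$. By case (I) of Proposition \ref{displ} at $x_1$,
$$u\le v(x_2)=u(x_2)\le v\qquad\hbox{in }B'.$$
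The ball $B'$ contains a truncated cone $x_2+\Sigma_e$ with $|e|=e_\gamma$. We apply Lemma \ref{hopf} to $u$ if $f(x_1,u(x_1))<0$, and to $v$ otherwise. It gives $\nabla u(x_2)=\nabla v(x_2)\ne0$, a contradiction.

It remains to consider the case where $f_0(x)=f(x,u(x))$ vanishes on $\Gamma$. Take $x_1\in\Gamma$. Near $x_1$, both $f_0$ and $f(x,v(x))$ are $\C^1$, and at $x_1$ their gradients equal $\nabla_xf(x_1,u(x_1))\ne0$. In a suitable neighborhood of $x_1$, the sets $\{f_0<0\}$ and $\{f_0>0\}$ are connected, have dense union and do not meet $\Gamma$. So $D$ contains one of them. Choose $e$ as in (II), with $|e|=e_\gamma$.

If $D$ contains $\{f_0<0\}$, then near $x_1$ the cone $x_1+\Sigma_e$ lies in this set, and \eqref{shift} gives $u\le v(x_1)=u(x_1)$ in the cone. If $D$ contains $\{f_0>0\}$, we get in the same way $v\ge v(x_1)$ and $f(x,v)>0$ in $x_1-\Sigma_e$, near $x_1$. In both cases Lemma \ref{hopf} contradicts $\nabla u(x_1)=\nabla v(x_1)=0$.
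\hfill$\Box$

\section{Boundary gradient estimates and proof of Theorem \ref{unique}.}

In this section (F1) holds, $b\equiv1$, and $\Omega$, $f$ are as in Theorem \ref{unique}. We set $\chi=\frac{2-q}{q-1}\ge0$. The function $U(y)=r^\chi u(x+ry)$ satisfies
$$\G[U](y)=r^{\beta(\chi+1)}\G[u](x+ry).$$
A solution of $\G[U]=0$ solves $F(D^2U)=|\nabla U|^q$ in the usual sense. By (P4) and (P5), its difference quotients $W$ satisfy $\M^+(D^2W)+C|\nabla W|\ge0$ locally, and by stability so do its directional derivatives. All these functions obey the strong maximum principle.

\begin{lemm}\label{upper}
If $\G[u]=g$ in $B_\rho(x)$, with $\rho\le1$, $g$ continuous and $|g|\le K$, then $|\nabla u(x)|\le C(K)\rho^{-\chi-1}$.
\end{lemm}

\begin{proof}
We use a rescaling argument as in \cite{PQS}. We may assume that the ball is $B_1$ and that $u\in\C^1(\overline{B_1})$. If the bound fails, there are solutions $u_j$ for which $M_j=\max(1-|x|)|\nabla u_j(x)|^{q-1}\to\infty$. Let $x_j$ be a maximum point, $r_j=|\nabla u_j(x_j)|^{1-q}\to0$, and $U_j(y)=r_j^\chi(u_j(x_j+r_jy)-u_j(x_j))$. Then
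$$|\nabla U_j(0)|=1,\qquad|\nabla U_j(y)|^{q-1}\le(1-|y|/M_j)^{-1}\quad\hbox{for }|y|<M_j.$$
By (P4), a subsequence converges in $\C^1_{loc}(\R^N)$ to a solution of $\G[U]=0$ with $|\nabla U|\le1=|\nabla U(0)|$. The derivative of $U$ in the direction $\nabla U(0)$ attains its maximum, so it is identically $1$. Then $U$ is affine and $\G[U]=1$, a contradiction.
\end{proof}

For $x^*\in\partial\Omega$ we write $m_u(x^*,r)=\inf_{\Omega\cap B_r(x^*)}u$.

\begin{lemm}\label{growth}
Given $K>0$, there are $r_0,c_0\in(0,1)$ with the following property. Let $u\in\C(\Omega)$ be bounded below, $x^*\in\partial\Omega$ and $r\le r_0$. Suppose that the set
$$\{x\in\Omega\cap\overline{B_{4r}(x^*)}:\ u(x)\le m_u(x^*,4r)+r^{-\chi}\}$$
is compact and that $\G[u]\ge-K$ near it. Then $m_u(x^*,r)\ge m_u(x^*,4r)+c_0r^{-\chi}$.
\end{lemm}

\begin{proof}
For small $r$ there is a ball $B_{\kappa r}(z)\subset B_r(x^*)\setminus\Omega$, with $\kappa=\kappa(\Omega)>0$. Let $\psi(y)=\delta(|y|^{-\sigma}-3^{-\sigma})$. Taking $\sigma$ large and then $\delta$ small, we have $\psi\le1$ and, since $q>1$, $\G[\psi]\le-c<0$ for $\kappa\le|y|\le3$. Suppose that
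$$u(x)-m_u(x^*,4r)-r^{-\chi}\psi\Big(\frac{x-z}r\Big)$$
is negative somewhere in $\Omega\cap B_{3r}(z)$. It then has an interior minimum at a point of the compact set above. This gives $-K\le-cr^{-\beta(\chi+1)}$, which is false for small $r$. The conclusion follows because $B_r(x^*)\subset B_{2r}(z)$.
\end{proof}

The next result takes the place of the boundary asymptotics of \cite{BDL,BDLl}. Its proof ends with a sliding argument similar to the one used in \cite{BDLl} for half-spaces.

\begin{prop}\label{lower}
Every solution $u$ of \eqref{erg} satisfies $C^{-1}d^{-\chi-1}\le|\nabla u|\le Cd^{-\chi-1}$ near $\partial\Omega$.
\end{prop}

\begin{proof}
The upper bound is Lemma \ref{upper}. Iterating Lemma \ref{growth}, we get
\begin{equation}\label{iter}
u\ge m_u(x^*,r)+nc_0r^{-\chi}\quad\hbox{in }\Omega\cap B_{4^{-n}r}(x^*),\qquad r\le r_0 .
\end{equation}
We work near a boundary point, in coordinates in which $\Omega$ is the region above a Lipschitz graph. We claim the Carleson type estimate
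\begin{equation}\label{carl}
m_u(x^*,h)\ge u(x^*+he_N)-Ch^{-\chi}\qquad\hbox{for small }h>0.
\end{equation}
If $\chi>0$, it holds because $u$ is bounded below and the gradient bound gives $u(x^*+he_N)\le Ch^{-\chi}$.

Let $\chi=0$. Integrating the gradient bound along a path which first rises vertically, we find
\begin{equation}\label{chain}
u(x)\ge u(x^*+he_N)-C_1\log\frac{4h}{d(x)}\qquad\hbox{in }\Omega\cap B_{2h}(x^*).
\end{equation}
Let $s(x)=2h-|x-x^*|$, let $\bar x$ minimize $u-C_1\log s$ in $\Omega\cap B_{2h}(x^*)$, and put $\bar s=s(\bar x)$. Then $u\ge u(\bar x)-C_1\log2$ in $\Omega\cap B_{\bar s/2}(\bar x)$. Fix $n$ with $nc_0>C_1\log2$. By \eqref{iter}, applied with $r=\bar s/4$ at a boundary point nearest to $\bar x$, we must have $d(\bar x)\ge4^{-n-1}\bar s$. In $\Omega\cap B_h(x^*)$, minimality and \eqref{chain} now give
$$u\ge u(\bar x)+C_1\log\frac h{\bar s}\ge u(x^*+he_N)-C_1\log4^{n+2},$$
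which proves \eqref{carl}.

Next we apply \eqref{iter} with $r=h$ and a large fixed $n$, and \eqref{carl}, at the boundary point $x^*$ vertically below $x$. Together with the gradient bound, they give $\kappa>0$ such that, for small $h$,
\begin{equation}\label{slide}
u(x+he_N)\le u(x)-h^{-\chi}\qquad\hbox{if }d(x)<\kappa h .
\end{equation}

Suppose that $d_j=d(x_j)\to0$ and $d_j^{\chi+1}|\nabla u(x_j)|\to0$. Along a subsequence, the functions $d_j^\chi(u(x_j+d_jy)-u(x_j))$ converge in $\C^1_{loc}(E)$, where $E\ni0$ is the epigraph of a Lipschitz function on $\R^{N-1}$. The limit $U$ has $\nabla U(0)=0$. With $d$ now denoting the distance from $\partial E$, it also satisfies
\begin{equation}\label{class}
\G[U]=0,\qquad|\nabla U|\le Cd^{-\chi-1},\qquad\hbox{\eqref{slide} for all }h>0 .
\end{equation}
Fix $h>0$ and let $W=U(\cdot+he_N)-U$. Then $W<0$ where $d<\kappa h$, and $|W|\le Chd^{-\chi-1}$. If $\sup W>0$, then $d$ stays between two positive constants along a maximizing sequence. Translating and passing to the limit, we obtain another pair $(E,U)$ satisfying \eqref{class}, for which $W$ attains a positive maximum. Then $W$ is a positive constant, contrary to its decay as $d\to\infty$.

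Hence $W\le0$ for every $h$, that is, $\partial_NU\le0$. Since $\partial_NU(0)=0$, the strong maximum principle gives $\partial_NU\equiv0$. This contradicts \eqref{slide}.
\end{proof}

\begin{lemm}\label{max}
Let $(c,u)$ and $(c',v)$ solve \eqref{erg}, with $c\le c'$. Then $\theta u-v$ attains its maximum in $\Omega$ for every $\theta\in(0,1]$.
\end{lemm}

\begin{proof}
We use an inward shift, as in Soner's treatment of state constraints \cite{So}. Since $\Omega$ is Lipschitz, there is a smooth vector field $V$ such that $\overline{B_h(y+hV(y))}\subset\Omega$ for all $y\in\overline\Omega$ and small $h>0$. Let $\phi(z)=(1-|z|^2)^{-\sigma}-1$, with $\sigma$ so large that $|D^2\phi|\le C(1+|\nabla\phi|^q)$ in $B_1$. For $\theta<1$ we maximize
$$\theta u(x)-v(y)-h\phi(z),\qquad z=\frac{x-y}h-V(y),$$
over $y\in\Omega$ and $|z|<1$. Here $x$ ranges in a compact subset of $\Omega$, while $v$ and $\phi$ blow up at the boundaries of their domains. So there is a maximum point $(x_h,y_h)$. At this point $\xi:=\nabla\phi(z)=\theta\nabla u(x_h)$ and $\nabla v(y_h)=\xi+O(h|\xi|)$.

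Suppose that $|\xi|\ge1$. On vectors $(\zeta,\zeta)$, the Hessian of $h\phi(z)$ with respect to $(x,y)$ is at most $Ch|\xi|^q|\zeta|^2$. The theorem on sums gives $X\le Y+Ch|\xi|^qI$ with
\begin{align*}
F(X)&\ge\theta^{1-q}|\xi|^q-\theta^{1+\alpha}(f(x_h)+c)|\xi|^{-\alpha},\\
F(Y)&\le(1+Ch)|\xi|^q-(f(y_h)+c')|\xi|^{-\alpha}.
\end{align*}
Therefore
$$(\theta^{1-q}-1-Ch)|\xi|^\beta\le\theta^{1+\alpha}(f(x_h)+c)-(f(y_h)+c).$$
In any case, then, $\nabla v(y_h)$ stays bounded as $h\to0$. By Proposition \ref{lower}, a subsequence of $y_h$ converges to some $y_\theta\in\Omega$. This is a maximum point of $\theta u-v$, and
$$|\nabla v(y_\theta)|^\beta\le\max\Big\{1,\ \frac{1-\theta^{1+\alpha}}{\theta^{1-q}-1}\|f+c\|_\infty\Big\}.$$
The right-hand side is bounded as $\theta\uparrow1$. By Proposition \ref{lower} again, the $y_\theta$ accumulate at a point of $\Omega$, and this point maximizes $u-v$.
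\end{proof}

\noindent\emph{Proof of Theorem \ref{unique}.} \emph{Existence.} Take smooth open sets with $\{d\ge1/n\}\subset\Omega_n\Subset\Omega$. By (P3), let $u_n\in\C(\Omega)$ satisfy
$$\G[u_n]+u_n/n=f\ \hbox{ in }\Omega_n,\qquad u_n=n^2\ \hbox{ in }\Omega\setminus\Omega_n .$$
Then $u_n\ge-n\|f\|_\infty$. In a ball $B_\rho(z)\Subset\Omega$, the function $\psi=(\rho^m-|x-z|^m)^{-\sigma}$ with $\sigma>\chi$ satisfies $\G[\psi]\ge-C$. Indeed, $|\nabla\psi|^q$ dominates $|D^2\psi|$ near $\partial B_\rho(z)$, and $|\nabla\psi|^\alpha|D^2\psi|\to0$ at $z$. So $u_n\le\psi+Cn$ in this ball for large $n$.

Thus $u_n/n$ is locally bounded, and by Lemma \ref{upper} so is $\nabla u_n$. Fix $x_0\in\Omega$. Along a subsequence, $u_n/n$ converges to a constant $-c$ and $u_n-u_n(x_0)\to u$, locally uniformly, and $\G[u]=f+c$.

Let $K=\|f\|_\infty+|c|+1$ and fix $r\le r_0$. All the balls $B_{4r}(x^*)$, $x^*\in\partial\Omega$, meet a fixed compact subset of $\Omega$. For large $n$ we therefore have $m_{u_n}(x^*,4r)+r^{-\chi}<n(|c|+1)<n^2$, and Lemma \ref{growth} applies to $u_n$ at every $x^*$. With $r=r_0$, it shows that $u_n$ has its minimum in $\{d\ge r_0\}$, so $u_n\ge u_n(x_0)-C$. With $r=4^{-1}r_0,\dots,4^{-i}r_0$, it gives $u\ge ic_0-C$ in $\{d<4^{-i}r_0\}$. Hence $u$ solves \eqref{erg}.
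\smallskip

\emph{Uniqueness of the constant.} Let $(c,u)$ and $(c',v)$ be solutions with $c<c'$. For $\theta<1$ close to $1$,
$$\G[\theta u]\le\theta^{1+\alpha}(f+c)<f+c'.$$
By Lemma \ref{max}, $u-v$ is bounded above, so $\theta u-v\to-\infty$ at $\partial\Omega$. This contradicts (P2), applied in $\Omega_n$ for large $n$.
\smallskip

\emph{Uniqueness of the function.} Let $u,v$ be solutions with $c=c_\Omega$, and suppose that $u-v$ is not constant. By Lemma \ref{max}, its maximum points form a nonempty, relatively closed, proper subset of $\Omega$. This set has a boundary point in $\Omega$, which lies in $Z$ by Theorem \ref{SCP}. Exchanging $u$ and $v$, we find a minimum point in $Z$ as well.
\hfill$\Box$

\section{Proof of Theorem \ref{counter}.}

Here $\G[u]=-|\nabla u|^\alpha\Delta u+|\nabla u|^\beta$ in the plane, with $\alpha\neq0$. We first construct homogeneous functions for which strong comparison fails. For a positive function $\phi$ of one variable, put
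$$Q[\phi]=(\phi^2+\phi'^2)^{\alpha/2}(\phi''+\phi).$$

\begin{lemm}\label{profile}
There are smooth $2\pi$-periodic functions $0<w<\phi$ such that $Q[\phi]$ has only simple zeros and $Q[\phi+w]<Q[\phi]<Q[\phi-w]$.
\end{lemm}

\begin{proof}
With $\rho=(\phi^2+\phi'^2)^{1/2}$, the linearization of $Q$ at $\phi$ is
$$Q'w=(\rho^\alpha w')'+\big(\rho^\alpha+\alpha\rho^{\alpha-2}\phi(\phi''+\phi)\big)w .$$
It is enough to find $w>0$ with $Q'w<0$, and then to multiply $w$ by a small constant. Let $I(s)=\int_0^s(1+\tau^2)^{\frac\alpha2-1}d\tau$ and
$$T(s)=(1+\alpha)(1+s^2)^{\frac\alpha2}-\alpha^2sI(s)+\alpha^2I(s)^2(1+s^2)^{-\frac\alpha2}.$$
The function $T$ is even and tends to $-\infty$ as $s\to\infty$. Indeed, it behaves like $-cs$ if $0<|\alpha|<1$, like $-s\log s$ if $\alpha=1$, and like $-s^\alpha/(\alpha-1)$ if $\alpha>1$. Fix $P>0$ such that $T(P\sin t)$ has mean less than $-2$, and take
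$$\phi(t)=1+\frac Pn\cos nt$$
with $n$ a large integer. Then $\phi''+\phi$ has only simple zeros. The function $\phi^\alpha T(\phi'/\phi)$ is even, $\frac{2\pi}n$-periodic and bounded independently of $n$, with mean $\overline T\le-1$. The odd primitive $R$ of $\phi^\alpha T(\phi'/\phi)-\overline T$ is therefore periodic and $O(1/n)$.

Let $J=\alpha\phi^\alpha I(\phi'/\phi)$, and define $w>0$ by $w'/w=-(J+R)\rho^{-\alpha}$. The right-hand side is odd and periodic, so $w$ is periodic. Since
$$J'=\alpha^2\phi^{\alpha-1}\phi'I(\phi'/\phi)+\alpha\rho^{\alpha-2}(\phi\phi''-\phi'^2),$$
we obtain
$$\frac{Q'w}w=\phi^\alpha T(\phi'/\phi)-R'+(2JR+R^2)\rho^{-\alpha}=\overline T+O(1/n)<0 .\qedhere$$
\end{proof}

Choose an integer $\kappa>2$ with $\sigma:=(\kappa-1)(1+\alpha)-1>k$. In polar coordinates, let $\Phi=r^\kappa\phi(\kappa\vartheta)$ and $W=r^\kappa w(\kappa\vartheta)$. For $\eps>0$,
$$\G[\eps\Phi]=-\eps^{1+\alpha}\kappa^{2+\alpha}r^\sigma Q[\phi](\kappa\vartheta)+\eps^\beta|\nabla\Phi|^\beta .$$
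The last term is smooth outside the origin and homogeneous of degree larger than $\sigma$. The same formula holds for $\Phi\pm W$. So $\G[\eps\Phi]$ is $\C^k$, and in a small disc the origin is its only nonregular point. In this disc, outside the origin,
\begin{equation}\label{strict}
\G[\eps(\Phi-W)]<\G[\eps\Phi]<\G[\eps(\Phi+W)] .
\end{equation}

\noindent\emph{Proof of Theorem \ref{counter}.} We build a solution $U$ which has the profile $\eps\Phi$ at two points, and we define $f=\G[U]$.
\smallskip

\emph{Step 1. A double well.} Let $\psi$ be a smooth even function whose only critical points are $0,\pm2$. We ask that $\psi(t)=-t^2$ for $|t|\le1$, $\psi(t)=\psi(2)+(t-2)^2$ near $2$, and $\psi(t)=t^2$ for $|t|\ge3$. Let $U_0=\psi(x_1)+x_2^2$ and $x_\pm=(\pm2,0)$. Let $\Omega$ be a large disc centered at $0$, so that $x\cdot\nabla U_0>0$ near $\partial\Omega$.

In polar coordinates around $x_\pm$, we replace the term $r^2$ of $U_0$ by $\zeta\Phi+(1-\zeta)r^2$. Here $\zeta$ is a nonincreasing radial cutoff, equal to $1$ near $r=0$ and supported where $\Phi\le r^2$. The radial derivative stays positive, so no critical point is created.
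\smallskip

\emph{Step 2. The saddle and the boundary.} In $B_1$, $U_0=x_2^2-x_1^2$ is harmonic. For $|z|=1$, the functions
$$\eps\big(U_0\pm20(1-|x-2z|^{-1})\big)$$
have nonzero gradient in $\overline{B_1}$. For small $\eps$ they are strict super- and subsolutions of $\G[V]=\eps^\beta$, because $\beta>1+\alpha$. By Lemma \ref{between} and (P2), this equation has a solution $V_\eps$ in $B_1$ lying between them for every $z$. The function $V=V_\eps/\eps$ solves
$$-|\nabla V|^\alpha\Delta V+\eps^{q-1}|\nabla V|^\beta=\eps^{q-1}.$$
By (P4) and (P1), it converges to $U_0$ in $\C^1_{loc}(B_1)$ as $\eps\to0$. Fix $\eps$ small. Then $V_\eps$ has nonzero gradient, and so is smooth, in $\frac14\le|x|\le\frac34$. By a cutoff in $\frac13<|x|<\frac23$ we pass from $V_\eps$ to $\eps U_0$ without creating critical points.

Let $(c_*,U_*)$ solve \eqref{erg} in $\Omega$ with zero datum. Since $U_*$ has an interior minimum, the strong maximum principle shows that $c_*\ne0$. By Theorem \ref{unique}, $U_*$ is radial. By Proposition \ref{lower}, near $\partial\Omega$ it is smooth with positive radial derivative. There we pass from $\eps U_0$ to $U_*+C$ by a monotone radial cutoff. For large $C$ the radial derivative stays positive.

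The resulting function $U$ blows up on $\partial\Omega$. It is smooth with nonzero gradient in $O=\Omega\setminus(\overline{B_{1/4}}\cup\{x_\pm\})$. The function $f=\G[U]$ belongs to $\C^k(\overline\Omega)$ and equals nonzero constants in $B_{1/3}$ and near $\partial\Omega$.
\smallskip

\emph{Step 3. Removing the other nonregular points.} The nonregular points of $f$ other than $x_\pm$ form a compact subset of $O$. Choose $\zeta_1,\dots,\zeta_l\in\C_c^\infty(O)$ such that, at each point of this set, the linearization of $\G$ at $U$ is nonzero on some $\zeta_i$. The map $(x,\tau)\mapsto\G[U+\sum\tau_i\zeta_i](x)$ is a submersion for $x$ near this set and $\tau$ small. By Sard's theorem, in its parametric form, the zeros in $x$ there are regular for almost every small $\tau$. Elsewhere, regularity persists for small $\tau$. After such a perturbation of $U$ and $f$, we have $c_\Omega=0$ and $Z=\{x_+,x_-\}$.
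\smallskip

\emph{Step 4. A second solution.} For $\delta>0$ set
$$\underline u=U+\big(\delta-\eps W(\cdot-x_+)\big)^+,\qquad\overline u=U+\delta-\big(\delta-\eps W(\cdot-x_-)\big)^+ .$$
If $\delta$ is small, the two positive parts are supported in disjoint discs around $x_\pm$, in which $U=U(x_\pm)+\eps\Phi(\cdot-x_\pm)$ and \eqref{strict} applies. By (P1), $\underline u$ is a subsolution and $\overline u$ is a supersolution of $\G[u]=f$. Moreover $U\le\underline u\le\overline u\le U+\delta$.

Applying Lemma \ref{between} in discs which exhaust $\Omega$ and passing to the limit, we find a solution $u$ with $\underline u\le u\le\overline u$. It solves \eqref{erg}, and
$$u(x_+)=U(x_+)+\delta,\qquad u(x_-)=U(x_-).$$
So $u-U$ is not constant. Since $U\le u$ and the two solutions touch, the example also shows that the regularity assumption in Theorem \ref{SCP} cannot be dropped.
\hfill$\Box$

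\end{document}
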